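\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=2cm,bottom=2cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem*{teo*}{Theorem}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\wx}{\widehat{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diw}{\mathrm{div}}

\title{A short proof of the epiperimetric inequality\\ for the lower dimensional obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of the \emph{epiperimetric inequality} for the weighted lower dimensional obstacle problem, due to Geraci (ESAIM Control Optim. Calc. Var. 25 (2019), art.~39), for every $s\in(0,1)$ and with the best constant. We use the competitor of Colombo, Spolaor and Velichkov (Comm. Pure Appl. Math. 73 (2020), 384--420). Its energy is given by an identity valid for any two homogeneous functions, which reduces the inequality to the sign of two terms.
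\end{abstract}

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

In a lower dimensional obstacle problem one minimizes an energy under a one-sided constraint that acts only on a hypersurface. We deal with the model in which the hypersurface is a hyperplane, the obstacle is zero and the energy is a weighted Dirichlet integral. By the extension of Caffarelli and Silvestre \cite{CS}, this is the local form of the obstacle problem for $(-\Delta)^s$.

Fix $n\geq2$ and $s\in(0,1)$, and put $a:=1-2s$. We write $x=(\wx,x_n)\in\R^{n-1}\times\R$, $B_1':=B_1\cap\{x_n=0\}$ and $d\mu_a:=|x_n|^a\,dx$. The word \emph{even} always refers to the variable $x_n$, and $H$ is the space of even functions in $H^1(B_1,\mu_a)$. Given $c\in H$ with $c\geq0$ on $B_1'$, the problem is to minimize
\[
 D(v):=\int_{B_1}|\nabla v|^2\,d\mu_a
 \qquad\text{over}\qquad
 \mathfrak{A}_c:=\{v\in H\,:\,v\geq0\text{ on }B_1',\ v=c\text{ on }\partial B_1\}.
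\]
The free boundary of the minimizer $u$ is the relative boundary in $B_1'$ of the set where $u$ vanishes. Its points are sorted by Almgren's frequency, whose least value on the free boundary is $1+s$. The points with this frequency are called \emph{regular}, and they form locally a $C^{1,\alpha}$ submanifold of dimension $n-2$. This was proved by Athanasopoulos, Caffarelli and Salsa \cite{ACS} for $s=1/2$, and by Caffarelli, Salsa and Silvestre \cite{CSS} in general. For the other points see \cite{GP,FS18}.

Another route to the regularity of this set goes back to the work of Weiss \cite{Weiss} on the classical obstacle problem. It is based on the boundary adjusted energy
\[
 W(v):=\int_{B_1}|\nabla v|^2\,d\mu_a-(1+s)\int_{\partial B_1}v^2\,|x_n|^a\,d\HH^{n-1},
\]
denoted by $W^{\underline 0}_{1+s}(1,v)$ in \cite{Ger}. Our aim is to give a simple proof of its key step, which is the main theorem of Geraci \cite[Theorem 5.1]{Ger}.

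\begin{teo*}[Epiperimetric inequality]
If $c\in H$ is $(1+s)$-homogeneous and $c\geq0$ on $B_1'$, then
\[
 \inf_{v\in\mathfrak{A}_c}W(v)\leq(1-\kappa)\,W(c),\qquad \kappa:=\frac{1-s}{n+2-s}.
\]
No larger constant $\kappa$ has this property.
\end{teo*}

For $s=1/2$, inequalities of this kind were first obtained by Focardi and Spadaro \cite{FS} and by Garofalo, Petrosyan and Smit Vega Garcia \cite{GPS}. Garofalo, Petrosyan, Pop and Smit Vega Garcia \cite{GPPS} treated $s>1/2$ for data close to a blow-up, and Geraci \cite{Ger} treated all $s$ and all data. These proofs argue by contradiction and compactness; the one in \cite{Ger} uses $\Gamma$-convergence and the classification of the homogeneous solutions of both the problem and its linearization.

The closest works to ours are the direct proof of Colombo, Spolaor and Velichkov \cite{CSV} for $s=1/2$ and its extension to every $s$ by Carducci \cite{Car}, where the above value of $\kappa$ appears. Their method is to expand the datum in eigenfunctions on the sphere, to replace the low modes by a combination of a model solution and of $|x_n|^{1+s}$, and to extend the remainder with homogeneity $2$. The energy of the remainder is then computed from its Fourier coefficients. Its interactions with the two explicit functions are computed from their distributional Laplacians, which produces a singular integral on the sphere and an integral on the equator, and these are shown to cancel in the final comparison.

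We keep their competitor and remove this analysis. The observation is that the cancellation has nothing to do with the explicit functions, or with any equation. For \emph{any} two $(1+s)$-homogeneous functions $c,g\in H$, the interpolation
\[
 v:=(1-|x|^{1-s})\,g+|x|^{1-s}\,c
\]
satisfies
\begin{equation}\label{i:identity}
 W(v)=(1-\kappa)\,W(c)+\kappa\,W(g)-\kappa\,W_2(v-g),\tag{$*$}
\end{equation}
where $W_2$ is defined like $W$, with $2$ in place of $1+s$. So it is enough to find $g\geq0$ on $B_1'$ with $W(g)\leq0\leq W_2(v-g)$. The datum $c$ is never expanded in a series, and we integrate by parts only explicit functions and polynomials. The spectral theory of the degenerate operator on the sphere is replaced by one classical inequality, which we prove by a minimization in finite dimension.

The paper is arranged as follows. Section~\ref{s:prel} fixes the notation and states this inequality, whose proof is in the Appendix. In Section~\ref{s:model} we construct $g$. In Section~\ref{s:epi} we prove \eqref{i:identity}, deduce the theorem and show that the constant is optimal. For the consequences on the free boundary, which we do not repeat, see \cite[Sections 5 and 6]{Ger}.

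\section{Preliminary results}\label{s:prel}

For $u,w\in H$ we set
\[
 D(u,w):=\int_{B_1}\nabla u\cdot\nabla w\,d\mu_a,\qquad
 \langle u,w\rangle:=\int_{\partial B_1}uw\,|x_n|^a\,d\HH^{n-1},\qquad \|u\|^2:=\langle u,u\rangle,
\]
\[
 W(u,w):=D(u,w)-(1+s)\langle u,w\rangle,\qquad W_2(u):=D(u)-2\|u\|^2 .
\]
Thus $W(u)=W(u,u)$ and $W_2(u)=W(u)-(1-s)\|u\|^2$.

We take for granted only two standard facts on weighted Sobolev spaces. The first is that the traces, which occur in the statement of the theorem, are continuous from $H$ to $L^2(B_1')$ and to $L^2(\partial B_1,|x_n|^a\HH^{n-1})$. The second is that even polynomials are dense in $H$. (Dilate, mollify, apply the Weierstrass theorem in $C^1(\overline{B_1})$ and take the even part. Mollifications converge because $|x_n|^a$ is an $A_2$ weight, see \cite{Kil}.)

Off the hyperplane $\{x_n=0\}$ we write $L_au:=\diw(|x_n|^a\nabla u)$, and on it we write $R_a(u):=\lim_{x_n\to0^+}x_n^a\,\partial_nu$.

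\begin{lem}[Divergence formula]\label{l:div}
Let $u,w\in H$ be restrictions of functions continuous in $\R^n$ and smooth in $\{x_n\neq0\}$. Assume that $x\cdot\nabla u$ is bounded and $L_au$ is integrable in $B_1$, and that $x_n^a\partial_nu$ extends continuously to $\{x_n\geq0\}$. Then
\begin{equation}\label{e:div}
 D(u,w)=\langle x\cdot\nabla u,w\rangle-\int_{B_1}w\,L_au\,dx-2\int_{B_1'}w\,R_a(u)\,d\HH^{n-1}.
\end{equation}
\end{lem}
\begin{proof}
Integrate by parts in $B_1\cap\{x_n>\delta\}$, let $\delta\downarrow0$ and use the symmetry.
\end{proof}

The next inequality is classical. It says that the only even Steklov eigenfunctions of the ball with eigenvalue below $2$ are affine. We prove it in the Appendix.

\begin{lem}[Steklov inequality]\label{l:steklov}
If $p\in H$ and $\langle p,1\rangle=\langle p,x_1\rangle=\dots=\langle p,x_{n-1}\rangle=0$, then $W_2(p)\geq0$.
\end{lem}

\section{The $(1+s)$-homogeneous model functions}\label{s:model}

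For a unit vector $e\in\R^{n-1}$ let $t:=\wx\cdot e$ and $\rho:=\sqrt{t^2+x_n^2}$. We consider the even, $(1+s)$-homogeneous functions
\[
 h_e(x):=(s^{-1}t-\rho)(\rho+t)^s,\qquad \psi(x):=|x_n|^{1+s}.
\]
The first is the model solution of \cite{CSS}, and the second is the corrector of \cite{CSV}. For $x_n>0$, differentiating and using $x_n^2=(\rho+t)(\rho-t)$ we find
\begin{equation}\label{e:dh}
 \partial_th_e=(s^{-1}-s)(\rho+t)^s,\qquad x_n^a\,\partial_nh_e=-(1+s)(\rho-t)^{1-s}.
\end{equation}
In particular $|\nabla h_e|^2|x_n|^a\leq C(|x_n|^a+|x_n|^{-a})$ in $B_1$, so that $h_e\in H$. The following properties hold.
\begin{itemize}
 \item[(i)] $L_ah_e=0$ for $x_n\neq0$. Indeed, by \eqref{e:dh}, for $x_n>0$ both $x_n^a\partial_{tt}h_e$ and $-\partial_n(x_n^a\partial_nh_e)$ equal $(1-s^2)\,x_n\,\rho^{-1}(\rho-t)^{-s}$.
 \item[(ii)] On $\{x_n=0\}$ we have $h_e\geq0$ and $h_e\,R_a(h_e)=0$, since $h_e=(s^{-1}-1)2^st^{1+s}$ and $R_a(h_e)=0$ where $t\geq0$, while $h_e=0$ where $t\leq0$.
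 \item[(iii)] $\langle h_e,\wx\rangle=\gamma e$ for some $\gamma=\gamma(n,s)>0$. Indeed, the components orthogonal to $e$ vanish by symmetry, and $\langle h_e,t\rangle>0$ because $h_e$ is strictly increasing in $t$ when $x_n\neq0$.
 \item[(iv)] $\psi=R_a(\psi)=0$ on $\{x_n=0\}$, $L_a\psi=(1-s^2)|x_n|^{-s}$ and $\langle\psi,\wx\rangle=0$.
\end{itemize}

\begin{prop}\label{p:g}
For every $c\in H$ there is a $(1+s)$-homogeneous $g\in H$ such that
\[
 g\geq0\ \text{ on }B_1',\qquad W(g)\leq0,\qquad \langle c-g,1\rangle=0,\qquad\langle c-g,\wx\rangle=0 .
\]
\end{prop}
\begin{proof}
We take $g:=\lambda h_e+b\psi$. By (iii) we can choose $e$ and $\lambda\geq0$ with $\langle c-\lambda h_e,\wx\rangle=0$. We then choose $b\in\R$ with $\langle c-g,1\rangle=0$, which by (iv) does not affect the previous condition. On $B_1'$ we have $g=\lambda h_e\geq0$.

For $u=h_e$ and $u=\psi$ we have $x\cdot\nabla u=(1+s)u$, so \eqref{e:div} and (i), (ii), (iv) give
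\[
 W(h_e)=W(h_e,\psi)=0,\qquad W(\psi)=-\int_{B_1}\psi\,L_a\psi\,dx<0 .
\]
Hence $W(g)=b^2\,W(\psi)\leq0$.
\end{proof}

\section{The epiperimetric inequality and its optimality}\label{s:epi}

Throughout this section $\eps:=1-s$ and $N:=n+1$, so that $\kappa=\eps/(N+\eps)$.

\subsection{The energy identity}

Let $u\in H$ be $(1+s)$-homogeneous and let $\alpha\geq0$. Euler's relation $x\cdot\nabla u=(1+s)u$ gives $|u|\leq|x||\nabla u|$ almost everywhere. By dominated convergence, the products of $u$ with the Lipschitz functions $\max\{|x|,\delta\}^\alpha$ converge in $H$ to $|x|^\alpha u$ as $\delta\downarrow0$. Thus $|x|^\alpha u\in H$, and its traces are $|x|^\alpha$ times those of $u$.

\begin{prop}[Energy identity]\label{p:identity}
Let $c,g\in H$ be $(1+s)$-homogeneous, and let $p:=|x|^\eps(c-g)$. Then
\begin{equation}\label{e:identity}
 W(g+p)=(1-\kappa)\,W(c)+\kappa\,W(g)-\kappa\,W_2(p).
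\end{equation}
\end{prop}
\begin{proof}
\textbf{Step 1: Radial factors.} We claim that, for $(1+s)$-homogeneous $u,w\in H$ and $\alpha,\beta\geq0$,
\begin{equation}\label{e:radial}
 (N+\alpha+\beta)\,W(|x|^\alpha u,|x|^\beta w)=N\,W(u,w)+\alpha\beta\,\langle u,w\rangle .
\end{equation}
By Euler's relation,
\[
 \nabla(|x|^\alpha u)\cdot\nabla(|x|^\beta w)
 =|x|^{\alpha+\beta}\Big(\nabla u\cdot\nabla w+\big((1+s)(\alpha+\beta)+\alpha\beta\big)\frac{uw}{|x|^2}\Big).
\]
Both terms in the large bracket are $2s$-homogeneous. Since $n-1+a+2s=N-1$, integration in polar coordinates gives
\[
 (N+\alpha+\beta)\,D(|x|^\alpha u,|x|^\beta w)=N\,D(u,w)+\big((1+s)(\alpha+\beta)+\alpha\beta\big)\langle u,w\rangle .
\]
Subtracting $(1+s)(N+\alpha+\beta)\langle u,w\rangle$ from both sides yields \eqref{e:radial}.

\textbf{Step 2: Completing the square.} Let $\varphi:=c-g$. We apply \eqref{e:radial} to $(g,\varphi)$ with exponents $(0,\eps)$, and to $(\varphi,\varphi)$ with exponents $(\eps,\eps)$. As $W_2(p)=W(p)-\eps\|\varphi\|^2$, the results can be written as
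\[
 (N+\eps)\,W(g,p)=N\,W(g,\varphi),\qquad (N+\eps)\,W(p)=N\,W(\varphi)-\eps\,W_2(p).
\]
Therefore
\[
 (N+\eps)\,W(g+p)=N\big(W(g)+2W(g,\varphi)+W(\varphi)\big)+\eps\,W(g)-\eps\,W_2(p).
\]
The bracket equals $W(c)$, and division by $N+\eps$ gives \eqref{e:identity}.
\end{proof}

\begin{oss}
For $s=1/2$ and $g=0$, identity \eqref{e:identity} is the formula written in Fourier coefficients in \cite[Section 2]{CSV}. Formula \eqref{e:radial} is a weighted, bilinear version of the slicing lemma of \cite[Section 2]{SV}; mixed terms of this type are also treated in \cite[Section 3]{CV}.
\end{oss}

\subsection{Epiperimetric inequality}

\begin{teo}[Epiperimetric inequality]\label{t:epi}
Let $c\in H$ be $(1+s)$-homogeneous with $c\geq0$ on $B_1'$. Then there is $v\in\mathfrak{A}_c$ such that $W(v)\leq(1-\kappa)\,W(c)$.
\end{teo}
\begin{proof}
Take $g$ from Proposition~\ref{p:g}, let $p:=|x|^\eps(c-g)$ and set
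\[
 v:=g+p=(1-|x|^\eps)\,g+|x|^\eps c .
\]
Then $v=c$ on $\partial B_1$, and on $B_1'$ the function $v$ is a convex combination of two nonnegative functions. Hence $v\in\mathfrak{A}_c$. Since $p=c-g$ on $\partial B_1$, Lemma~\ref{l:steklov} gives $W_2(p)\geq0$. As $W(g)\leq0$, the conclusion follows from \eqref{e:identity}.
\end{proof}

\subsection{Optimality of the constant}

The following example is not needed for Theorem~\ref{t:epi}. For $s=1/2$ it is implicit in the computation of the energy of homogeneous minimizers in \cite[Section 2]{CSV}.

\begin{prop}
There is $c$ as in Theorem~\ref{t:epi} with $\inf_{\mathfrak{A}_c}W=(1-\kappa)\,W(c)>0$.
\end{prop}
\begin{proof}
Let $P:=x_1^2-x_n^2/(1+a)$ and $c:=|x|^{-\eps}P$. Then $c\in H$ is $(1+s)$-homogeneous and nonnegative on $B_1'$. Since $L_aP=0$ and $R_a(P)=0$, formula \eqref{e:div} gives $W_2(P)=0$, that is $W(P)=\eps\|P\|^2$. It also gives $2\langle P,1\rangle=D(P,1)=0$, while $\langle P,\wx\rangle=0$ by symmetry. By Lemma~\ref{l:steklov}, every $v\in\mathfrak{A}_c$ satisfies
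\[
 W(v)=W_2(v)+\eps\|P\|^2\geq W(P)>0 .
\]
Finally, $W(P)=(1-\kappa)W(c)$ by \eqref{e:identity} with $g=0$, and $P\in\mathfrak{A}_c$.
\end{proof}

In particular the constant, which is called dimensional in \cite{Ger} where $s$ is fixed, has to depend on $s$ as well as on $n$.

\appendix
\section{Appendix}

To keep the paper self-contained we prove Lemma~\ref{l:steklov}. The argument is a variational form of the usual construction of harmonic polynomials with given boundary values (see \cite[Chapter 5]{ABR} for $a=0$).

\begin{proof}[Proof of Lemma~\ref{l:steklov}]
Let $\mathcal P_k$ be the space of even polynomials of degree at most $k$. We may assume that $p\in\mathcal P_k$ for some $k\geq2$. Indeed, we can approximate $p$ in $H$ by even polynomials and subtract from them their $\langle\cdot,\cdot\rangle$-orthogonal projections on $\mathcal P_1$, which tend to zero.

If $q\in\mathcal P_k$, then $x_n$ divides $\partial_nq$. Hence $R_a(q)=0$ and $L_aq=|x_n|^a\Delta_aq$, where
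\[
 \Delta_aq:=\Delta q+a\,x_n^{-1}\partial_nq\in\mathcal P_{k-2}.
\]
Let $q$ minimize $D$ on the finite dimensional affine space $p+(1-|x|^2)\mathcal P_{k-2}$. Then $\zeta:=(1-|x|^2)\Delta_aq$ is an admissible variation, and \eqref{e:div} gives
\[
 0=D(q,\zeta)=-\int_{B_1}(1-|x|^2)(\Delta_aq)^2\,d\mu_a .
\]
So $\Delta_aq=0$, and the same is true of each homogeneous component $q_j$ of $q$, where $j$ is the degree. By \eqref{e:div} again,
\[
 i\,\langle q_i,q_j\rangle=D(q_i,q_j)=j\,\langle q_i,q_j\rangle ,
\]
so the $q_j$ are mutually orthogonal for both forms. Since $q=p$ on $\partial B_1$, for $j=0,1$ we get $\|q_j\|^2=\langle p,q_j\rangle=0$. We conclude that
\[
 D(p)\geq D(q)=\sum_{j=2}^k j\,\|q_j\|^2\geq2\|q\|^2=2\|p\|^2 .\qedhere
\]
\end{proof}

\end{document}
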